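\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Toe}{\mathcal T}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Finite totally nonnegative Toeplitz matrices]{A parametrization of all finite\\ totally nonnegative Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edrei parametrized the infinite totally nonnegative Toeplitz matrices, both triangular and non-triangular. Rietsch parametrized the finite unitriangular ones by using quantum cohomology. We settle the finite case without any triangularity assumption. We prove that the $m+n-1$ corner minors map the set of totally nonnegative $m\times n$ Toeplitz matrices homeomorphically onto a closed orthant, and that the faces of the orthant correspond to the possible patterns of vanishing minors. It follows that the higher Lorentzian binary forms of any fixed degree and order form a simplex, up to scaling.
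\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

A real matrix is called totally nonnegative when none of its minors is negative, and totally positive when all of them are positive. Toeplitz matrices, whose entries are constant along diagonals, are among the oldest objects of this theory. In the 1950's, Aissen, Schoenberg, Whitney and Edrei parametrized the infinite triangular totally nonnegative Toeplitz matrices (\cite{asw,ed52}), and Edrei then removed the triangularity assumption (\cite{ed53}). These two theorems reappeared later in the character theory of the infinite symmetric group and the infinite unitary group (\cite{th,vo}).

For finite matrices, Rietsch proved that a totally nonnegative lower unitriangular $n\times n$ Toeplitz matrix is determined by its lower left minors of sizes $1,\ldots,n-1$, and that these minors can take arbitrary nonnegative values (\cite[Proposition~1.2]{ri03}). Her proof goes through the quantum cohomology of partial flag varieties. The theorem has since been studied by mirror symmetry (\cite{ri06}), in other Lie types (\cite{lr}), and in tropical and asymptotic forms (\cite{ri25a,ri25b}). These works concern the unipotent centralizer of a principal nilpotent element, which in type A consists of the unitriangular Toeplitz matrices.

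A general $m\times n$ Toeplitz matrix has the form
\begin{equation}\label{eq: Toeplitz}
A(a)=
\begin{pmatrix}
a_{m-1}&a_m&\cdots&a_d\\
\vdots&\vdots&&\vdots\\
a_1&a_2&\cdots&a_n\\
a_0&a_1&\cdots&a_{n-1}
\end{pmatrix}
\qquad (d=m+n-2).
\end{equation}
Such a matrix can be totally nonnegative without extending to an infinite totally nonnegative Toeplitz matrix (Example~\ref{ex: not extendable}), so Edrei's theorem does not describe it. These matrices have recently appeared in Hodge theory. Macias Marques, McDaniel and Seceleanu introduced higher analogues of the Lorentzian polynomials of Br\"and\'en and Huh (\cite{bh}) in two variables. They showed that the total nonnegativity of $A(a)$ is equivalent to the mixed Hodge--Riemann relations up to degree $m-1$ for the Gorenstein algebra attached to $a$, and that every totally nonnegative Toeplitz matrix is a limit of totally positive ones (\cite{mms,mms26}). McDaniel observed that the totally positive Toeplitz matrices form a union of connected components of the set on which $d+1$ particular minors are nonzero (\cite{mcd}). To the best of our knowledge, the following problem has remained open.

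\medskip
\noindent
\textbf{Parametrization problem.}
Parametrize the totally nonnegative $m\times n$ Toeplitz matrices, and determine which patterns of vanishing minors occur among them.
\medskip

In this paper, we solve this problem for all $m$ and $n$. Let $\Delta_i(a)$ be the determinant of the largest square submatrix of $A(a)$ whose main diagonal is the diagonal occupied by $a_i$. We call $\Delta_0,\ldots,\Delta_d$ the \emph{corner minors}. They are the minors considered in \cite{mcd}. Writing $\Toe_{\ge0}$ for the set of $a$ such that $A(a)$ is totally nonnegative, we prove that
\begin{equation*}
\Delta=(\Delta_0,\ldots,\Delta_d)\colon \Toe_{\ge0}\longrightarrow \R_{\ge0}^{m+n-1}
\end{equation*}
is a homeomorphism. We also prove that the set of vanishing corner minors determines the set of all vanishing minors. Hence exactly $2^{m+n-1}$ patterns occur, and the projectivization of $\Toe_{\ge0}$, decomposed by these patterns, is a simplex (Theorem~\ref{thm: main}). Rietsch's theorem is the restriction of this statement to a slice of one face.

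We now outline the proof. The minors of $A(a)$ with consecutive rows and columns form a trapezoidal table. They satisfy a quadratic recurrence, known as the $Q$-system of type A, and the corner minors lie on the boundary of the table. We regard the recurrence as a Dirichlet problem and solve it by a maximum principle. Monotonicity arguments for strictly positive solutions of such systems appear in \cite{nk,gp}. When some boundary values are zero, nonnegative solutions are no longer unique. We show that there is a unique solution with the largest support, and that it is the only one which comes from a totally nonnegative matrix. The argument uses neither Rietsch's theorem nor the density theorem of \cite{mms,mms26}.

Section~2 contains our notation. In Section~3, we solve the Dirichlet problem. In Section~4, we identify its solutions with totally nonnegative Toeplitz matrices. Section~5 determines the vanishing minors. In Section~6, we collect these results to answer the parametrization problem, and we apply the answer to higher Lorentzian forms.

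\section{Notations}\label{sec: notations}

Transposition preserves both the Toeplitz form and total nonnegativity. We therefore fix integers $1\le m\le n$ and set $d\coloneqq m+n-2$. For $a=(a_0,\ldots,a_d)\in\R^{d+1}$, the matrix \eqref{eq: Toeplitz} is
\begin{equation*}
A(a)=(a_{m-1+q-p})_{1\le p\le m,\ 1\le q\le n}.
\end{equation*}
Let $\Toe_{\ge0}$ (resp.\ $\Toe_{>0}$) be the set of $a\in\R^{d+1}$ for which $A(a)$ is totally nonnegative (resp.\ totally positive). The diagonal occupied by $a_i$ has length
\begin{equation*}
\ell(i)\coloneqq\min\{i+1,\ m,\ d-i+1\}\qquad(0\le i\le d).
\end{equation*}

A submatrix or a minor is \emph{solid} if its rows are consecutive and its columns are consecutive. The solid minors of $A(a)$ are
\begin{equation*}
T_{k,i}(a)\coloneqq\det(a_{i+q-p})_{1\le p,q\le k}\qquad(0\le i\le d,\ 1\le k\le \ell(i)).
\end{equation*}
We set $T_{0,i}\coloneqq1$. The corner minors are $\Delta_i=T_{\ell(i),i}$. The Desnanot--Jacobi identity, applied to the matrix which defines $T_{k+1,i}$, gives
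\begin{equation}\label{eq: DJ}
T_{k,i}^2=T_{k,i-1}T_{k,i+1}+T_{k-1,i}T_{k+1,i}\qquad(0<k<\ell(i)).
\end{equation}
We will also use \emph{Fekete's criterion}: a matrix whose solid minors are all positive is totally positive (\cite[Corollary~3.1.5]{fj}).

For $c=(c_0,\ldots,c_d)\in\R_{\ge0}^{d+1}$, we write $\supp c\coloneqq\{i\mid c_i>0\}$. The open faces of the orthant are
\begin{equation*}
O_S\coloneqq\{c\in\R_{\ge0}^{d+1}\mid \supp c=S\}\qquad(S\subseteq\{0,\ldots,d\}).
\end{equation*}
A maximum over the empty set is understood to be $0$.

\section{A Dirichlet problem on a trapezoid}\label{sec: Dirichlet}

In this section, we study the recurrence \eqref{eq: DJ} without reference to matrices. Our aim is to single out one solution for each choice of nonnegative boundary values.

\subsection{Solutions and their supports}
We set
\begin{align*}
D&\coloneqq\{(k,i)\in\mathbb Z^2\mid 0\le i\le d,\ 0\le k\le \ell(i)\},\\
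D^\circ&\coloneqq\{(k,i)\in D\mid 0<k<\ell(i)\}.
\end{align*}
We have $\ell(0)=\ell(d)=1$, and consecutive values of $\ell$ differ by at most $1$. Hence the four neighbors $(k\pm1,i)$ and $(k,i\pm1)$ of a point $(k,i)\in D^\circ$ lie in $D$.

\begin{definition}
Let $c\in\R_{\ge0}^{d+1}$. A \emph{solution with boundary value $c$} is a function $u\colon D\to\R_{\ge0}$ such that $u(0,i)=1$ and $u(\ell(i),i)=c_i$ for all $i$, and
\begin{equation}\label{eq: recurrence}
u(k,i)^2=u(k,i-1)\,u(k,i+1)+u(k-1,i)\,u(k+1,i)
\end{equation}
for all $(k,i)\in D^\circ$.
\end{definition}

For $S\subseteq\{0,\ldots,d\}$, we define
\begin{equation}\label{eq: hS}
h_S(i)\coloneqq
\begin{cases}
\ell(i)&\text{if $i\in S$},\\[3pt]
\min\Big\{\ell(i)-1,\ \displaystyle\max_{j\in S,\,j<i}\ell(j),\ \max_{j\in S,\,j>i}\ell(j)\Big\}&\text{if $i\notin S$},
\end{cases}
\end{equation}
and
\begin{equation*}
D_S\coloneqq\{(k,i)\in D\mid k\le h_S(i)\}.
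\end{equation*}
It follows from \eqref{eq: hS} that $D_S\subseteq D_{S'}$ whenever $S\subseteq S'$.

\begin{example}
Let $m=4$, $n=6$ and $S=\{1,3,5,8\}$. The following picture shows the points of $D$ with $k\ge1$. The black points are those of $D_S$.
\begin{equation*}
\begin{array}{c|ccccccccc}
k=4&&&&\bullet&\circ&\bullet&&&\\
k=3&&&\circ&\bullet&\bullet&\bullet&\circ&&\\
k=2&&\bullet&\bullet&\bullet&\bullet&\bullet&\circ&\circ&\\
k=1&\circ&\bullet&\bullet&\bullet&\bullet&\bullet&\bullet&\bullet&\bullet\\ \hline
i&0&1&2&3&4&5&6&7&8
\end{array}
\end{equation*}
\end{example}

\begin{lemma}\label{lem: support}
Let $u$ be a solution with boundary value $c\in O_S$. Then $u$ vanishes outside $D_S$.
\end{lemma}

\begin{proof}
Let $t(i)$ be the largest $k$ such that $u(k,i)>0$. We have to show that $t(i)\le h_S(i)$. This is clear if $i\in S$ or $t(i)=0$, so we suppose that $i\notin S$ and $t(i)\ge1$.

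Since $c_i=0$, we have $t(i)\le\ell(i)-1$. Thus $(t(i),i)\in D^\circ$, and in particular $0<i<d$. At this point the second product in \eqref{eq: recurrence} vanishes, so the first one is positive. Therefore,
\begin{equation*}
t(i-1)\ge t(i)\quad\text{and}\quad t(i+1)\ge t(i).
\end{equation*}
If $i-1\notin S$, the same argument applies to $i-1$. Repeating it, we reach an index $j\in S$ with $j<i$ and $\ell(j)=t(j)\ge t(i)$. Moving to the right instead, we find $j'\in S$ with $j'>i$ and $\ell(j')\ge t(i)$. Hence $t(i)\le h_S(i)$.
\end{proof}

\begin{definition}
A solution with boundary value $c\in O_S$ is \emph{full} if it is positive on $D_S$.
\end{definition}

\subsection{A maximum principle}
The next proposition gives both uniqueness and monotonicity.

\begin{proposition}\label{prop: comparison}
Let $u$ be a solution with boundary value $c$, and let $v$ be a full solution with boundary value $c'$. If $c_i\le c'_i$ for all $i$, then $u\le v$ on $D$.
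\end{proposition}

\begin{proof}
Let $S'=\supp c'$, and let $M$ be the maximum of $u/v$ on $D_{S'}$. Since $\supp c\subseteq S'$, Lemma~\ref{lem: support} shows that $u$ and $v$ both vanish outside $D_{S'}$. Hence $u\le Mv$ on all of $D$.

Suppose that $M>1$. Among the points of $D_{S'}$ at which $u/v=M$, we choose $(k,i)$ with $k+i$ minimal. Since $u\le v$ on $D-D^\circ$, this point lies in $D^\circ$. We have
\begin{align*}
u(k,i-1)\,u(k,i+1)&\le M^2\,v(k,i-1)\,v(k,i+1),\\
u(k-1,i)\,u(k+1,i)&\le M^2\,v(k-1,i)\,v(k+1,i).
\end{align*}
By \eqref{eq: recurrence}, the left sides add up to $u(k,i)^2$, and the right sides add up to $M^2v(k,i)^2$. These two numbers are equal and positive. Thus both inequalities are equalities, and at least one of them has a positive right side. At the two points occurring in that equality, we have $v>0$ and $u=Mv$. One of these points is $(k,i-1)$ or $(k-1,i)$, which contradicts the choice of $(k,i)$. Hence $M\le1$.
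\end{proof}

\subsection{Existence of full solutions}
We begin with positive boundary values. For $R\ge1$, we consider the function
\begin{equation*}
w_R(k,i)\coloneqq R\cdot 2^{(m^2+d^2-k^2-i^2)/2}.
\end{equation*}
It satisfies $w_R\ge R$ on $D$. It also satisfies \eqref{eq: recurrence}, because each of the two products equals $\frac12w_R(k,i)^2$.

For $u\colon D\to\R_{\ge0}$, let $\Phi u$ be the function which agrees with $u$ on $D-D^\circ$ and is given on $D^\circ$ by
\begin{equation*}
(\Phi u)(k,i)\coloneqq\sqrt{u(k,i-1)\,u(k,i+1)+u(k-1,i)\,u(k+1,i)}.
\end{equation*}
The operator $\Phi$ is continuous and preserves the pointwise order.

\begin{lemma}\label{lem: existence}
Let $R\ge1$, and suppose that $0<c_i\le R$ for all $i$. Then there is a solution $u$ with boundary value $c$ such that $0<u\le w_R$ on $D$. It satisfies
\begin{equation}\label{eq: column bound}
u(k,i)\ge\min\{1,c_i\}\qquad((k,i)\in D).
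\end{equation}
If $j<i<j'$ and $1\le k\le\min\{\ell(j),\ell(j'),m-1\}$, then it also satisfies
\begin{equation}\label{eq: row bound}
u(k,i)\ge\min\{1,c_j,c_{j'}\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_0$ agree with $w_R$ on $D^\circ$ and take the prescribed values $1$ and $c_i$ on $D-D^\circ$. Since $u_0\le w_R=\Phi w_R$, we have $\Phi u_0\le u_0$. Hence the sequence $\Phi^\nu u_0$ decreases to a fixed point $u\le w_R$ of $\Phi$. This is a solution with boundary value $c$. Let $\varepsilon=\min\{1,c_0,\ldots,c_d\}>0$. We have $u_0\ge\varepsilon$, and $\Phi$ preserves this inequality. Thus $u\ge\varepsilon$.

By \eqref{eq: recurrence}, the function $k\mapsto\log u(k,i)$ is concave for $0\le k\le\ell(i)$. It attains its minimum at an endpoint, which gives \eqref{eq: column bound}.

Now let $j,j',k$ be as in the statement. Then $j\ge k-1$ and $j'\le d-k+1$. Every $i$ with $j<i<j'$ therefore satisfies $k\le i\le d-k$. Since $k\le m-1$, this means that $(k,i)\in D^\circ$. By \eqref{eq: recurrence}, the function $i\mapsto\log u(k,i)$ is concave for $j\le i\le j'$. Thus $u(k,i)\ge\min\{u(k,j),u(k,j')\}$, and \eqref{eq: row bound} follows from \eqref{eq: column bound}.
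\end{proof}

\begin{theorem}\label{thm: Dirichlet}
For each $c\in\R_{\ge0}^{d+1}$, there is a unique full solution $u_c$ with boundary value $c$. The map $c\mapsto u_c$ is continuous, and it is nondecreasing in each $c_i$.
\end{theorem}

\begin{proof}
Uniqueness and monotonicity follow from Proposition~\ref{prop: comparison}.

We next observe that a solution with boundary value $c\in O_S$ is full as soon as it satisfies \eqref{eq: column bound} and \eqref{eq: row bound}. Indeed, let $1\le k\le h_S(i)$. If $i\in S$, then $u(k,i)>0$ by \eqref{eq: column bound}. If $i\notin S$, then $k\le\ell(i)-1\le m-1$, and there are $j,j'\in S$ with $j<i<j'$ and $k\le\min\{\ell(j),\ell(j')\}$. In this case $u(k,i)>0$ by \eqref{eq: row bound}.

Given $c$, we approximate it by positive vectors. The corresponding solutions in Lemma~\ref{lem: existence} are uniformly bounded, so a subsequence converges. The limit is a solution with boundary value $c$ which satisfies \eqref{eq: column bound} and \eqref{eq: row bound}. This proves that $u_c$ exists and satisfies these two inequalities.

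Finally, let $c^{(\nu)}\to c$ in $\R_{\ge0}^{d+1}$. The functions $u_{c^{(\nu)}}$ are uniformly bounded by monotonicity. Each of their limit points is a solution with boundary value $c$ satisfying \eqref{eq: column bound} and \eqref{eq: row bound}. It is therefore full and equal to $u_c$. This proves continuity.
\end{proof}

\begin{proposition}\label{prop: analytic}
For each $S$, the map $c\mapsto u_c$ is real analytic on $O_S$.
\end{proposition}

\begin{proof}
Let $E=D^\circ\cap D_S$. For $c\in O_S$, the values of $u_c$ outside $E$ are $0$, $1$ or coordinates of $c$. We take $\log u(k,i)$ for $(k,i)\in E$ as unknowns, and the logarithms of the relations \eqref{eq: recurrence} at the points of $E$ as equations. These equations are analytic near $(c,u_c)$. By the implicit function theorem and Theorem~\ref{thm: Dirichlet}, it suffices to show that their Jacobian matrix with respect to the unknowns is invertible.

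Let $\xi$ be in its kernel, and extend $\xi$ by zero to $D$. For $(k,i)\in E$, we have
\begin{equation*}
2\xi(k,i)=\lambda\big(\xi(k,i-1)+\xi(k,i+1)\big)+(1-\lambda)\big(\xi(k-1,i)+\xi(k+1,i)\big),
\end{equation*}
where $\lambda=u_c(k,i-1)u_c(k,i+1)/u_c(k,i)^2\in[0,1]$. Suppose that $\xi$ has a positive maximum, and choose a maximum point $(k,i)\in E$ with $k+i$ minimal. The displayed equation shows that $(k,i-1)$ or $(k-1,i)$ is also a maximum point, which is a contradiction. The same argument applies to $-\xi$, so $\xi=0$.
\end{proof}

\section{Totally nonnegative Toeplitz matrices}\label{sec: Toeplitz}

In this section, we prove that the full solutions are exactly the tables of solid minors of totally nonnegative Toeplitz matrices.

\subsection{From solutions to matrices}
We define a continuous map
\begin{equation*}
\sigma\colon\R_{\ge0}^{d+1}\to\R^{d+1}\quad;\quad c\mapsto\big(u_c(1,0),\ldots,u_c(1,d)\big).
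\end{equation*}

\begin{lemma}\label{lem: section}
For $c\in\R_{\ge0}^{d+1}$, we have $\sigma(c)\in\Toe_{\ge0}$ and
\begin{equation}\label{eq: table}
T_{k,i}(\sigma(c))=u_c(k,i)\qquad((k,i)\in D).
\end{equation}
In particular, $\Delta(\sigma(c))=c$. If all $c_i$ are positive, then $\sigma(c)\in\Toe_{>0}$.
\end{lemma}

\begin{proof}
Suppose first that all $c_i$ are positive, so that $u_c>0$ on $D$. The equality \eqref{eq: table} holds for $k=0,1$ by definition. Assume that it holds up to some $k\ge1$, and let $(k+1,i)\in D$. Then $(k,i)\in D^\circ$. Comparing \eqref{eq: DJ} with \eqref{eq: recurrence} and dividing by $u_c(k-1,i)>0$, we obtain \eqref{eq: table} at $(k+1,i)$. Thus \eqref{eq: table} holds on $D$, and Fekete's criterion gives $\sigma(c)\in\Toe_{>0}$.

The general case follows by continuity (Theorem~\ref{thm: Dirichlet}).
\end{proof}

\subsection{From matrices to solutions}
We use a deformation which preserves the Toeplitz form. It is induced by a positive linear change of variables in binary forms, a device also used in \cite{mms}.

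\begin{lemma}\label{lem: deformation}
Let $a\in\Toe_{\ge0}$ and $r=\rank A(a)$. There is a continuous path $a(t)$, $t\ge0$, with $a(0)=a$ and the following property. For $t>0$, all minors of $A(a(t))$ of size at most $r$ are positive, and all larger minors vanish.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the linear functional on the forms of degree $d$ in $\R[x,y]$ given by $\Lambda(x^iy^{d-i})=a_i$. We take the bases
\begin{equation*}
e_p=x^{m-p}y^{p-1}\quad(1\le p\le m),\qquad f_q=x^{q-1}y^{n-q}\quad(1\le q\le n)
\end{equation*}
of the spaces of forms of degrees $m-1$ and $n-1$. Then $A(a)=(\Lambda(e_pf_q))_{p,q}$.

The derivation $\partial=y\,\partial/\partial x+x\,\partial/\partial y$ generates graded algebra automorphisms $g_t=\exp(t\partial)$. We set $a_i(t)\coloneqq\Lambda(g_t(x^iy^{d-i}))$. Since $g_t(e_pf_q)=g_t(e_p)g_t(f_q)$, we have
\begin{equation}\label{eq: PAQ}
A(a(t))=P_t^{\mathsf T}A(a)\,Q_t,
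\end{equation}
where $P_t$ and $Q_t$ are the matrices of $g_t$ in the two bases.

We recall the classical argument which shows that $P_t$ is totally positive for $t>0$. We have $\partial e_p=(p-1)e_{p-1}+(m-p)e_{p+1}$. On the $k$-th exterior power, $\partial$ acts on a basis vector $e_{p_1}\wedge\cdots\wedge e_{p_k}$ with $p_1<\cdots<p_k$ by moving one index to an adjacent unoccupied position. Each such move has a positive coefficient and preserves the order of the indices. Any two $k$-subsets are connected by these moves. The matrix of this action is thus nonnegative and irreducible, so its exponential at time $t>0$ has positive entries. These entries are the $k\times k$ minors of $P_t$. The same argument applies to $Q_t$.

By \eqref{eq: PAQ} and the Cauchy--Binet formula, each $k\times k$ minor of $A(a(t))$ is a linear combination of all the $k\times k$ minors of $A(a)$ with positive coefficients. The latter minors are nonnegative, and one of them is positive exactly when $k\le r$. This proves the lemma.
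\end{proof}

\begin{theorem}\label{thm: homeo}
The map $\Delta\colon\Toe_{\ge0}\to\R_{\ge0}^{d+1}$ is a homeomorphism with inverse $\sigma$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem: section}, it remains to prove that $\sigma(\Delta(a))=a$ for $a\in\Toe_{\ge0}$. Let $r$ and $a(t)$ be as in Lemma~\ref{lem: deformation}, and let $t>0$. By \eqref{eq: DJ}, the function $u(k,i)=T_{k,i}(a(t))$ is a solution with boundary value $\Delta(a(t))$. It is positive exactly at the points with $k\le r$. Hence the support of its boundary value is $S=\{i\mid\ell(i)\le r\}$. By \eqref{eq: hS}, we have $h_S\le r$, so $u$ is full.

Theorem~\ref{thm: Dirichlet} now gives $u=u_{\Delta(a(t))}$. Taking $k=1$, we obtain $a(t)=\sigma(\Delta(a(t)))$. The claim follows by letting $t\to0$.
\end{proof}

The nonnegativity of the solid minors does not imply total nonnegativity. For Toeplitz matrices, we obtain the following exact criterion.

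\begin{corollary}\label{cor: criterion}
Let $a\in\R^{d+1}$ and $S=\{i\mid\Delta_i(a)\ne0\}$. Then $A(a)$ is totally nonnegative if and only if, for all $(k,i)\in D$,
\begin{equation*}
\begin{cases}
T_{k,i}(a)>0&\text{if $k\le h_S(i)$},\\
T_{k,i}(a)=0&\text{if $k>h_S(i)$}.
\end{cases}
\end{equation*}
\end{corollary}

\begin{proof}
If $a\in\Toe_{\ge0}$, then $T_{k,i}(a)=u_{\Delta(a)}(k,i)$ by Theorem~\ref{thm: homeo} and \eqref{eq: table}. The conditions follow from the fullness of $u_{\Delta(a)}$ and Lemma~\ref{lem: support}. Conversely, the conditions and \eqref{eq: DJ} say that the solid minors form a full solution. By uniqueness, $a=\sigma(\Delta(a))\in\Toe_{\ge0}$.
\end{proof}

\begin{example}
Let $m=2$ and $n=3$. The matrices
\begin{equation*}
\begin{pmatrix}1&1&1\\1&1&1\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}0&0&1\\1&0&0\end{pmatrix}
\end{equation*}
have nonnegative solid minors, and both have $\Delta=(1,0,0,1)$. The first one gives the full solution. The second one has a negative minor.
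\end{example}

\begin{example}\label{ex: not extendable}
Let $m=n=3$. Then
\begin{equation*}
\Delta(a)=\big(a_0,\ a_1^2-a_0a_2,\ \det A(a),\ a_3^2-a_2a_4,\ a_4\big).
\end{equation*}
The totally nonnegative matrix with $\Delta=(0,1,0,1,0)$ is
\begin{equation*}
\begin{pmatrix}\sqrt2&1&0\\1&\sqrt2&1\\0&1&\sqrt2\end{pmatrix}.
\end{equation*}
It has no totally nonnegative $4\times4$ Toeplitz extension. Indeed, the $2\times2$ minors force both new corner entries to be zero, and the determinant is then $-1$.
\end{example}

\begin{remark}
If $a_0=\cdots=a_{i-1}=0$, then $\Delta_i(a)=a_i^{\ell(i)}$. Hence the origin is the only common zero of the corner minors in $\C^{d+1}$. By B\'ezout's theorem, the system $\Delta(a)=c$ has $\prod_i\ell(i)$ complex solutions, counted with multiplicity. Theorem~\ref{thm: homeo} says that for $c\in\R_{\ge0}^{d+1}$ exactly one of them is totally nonnegative.
\end{remark}

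\section{A cell decomposition of $\Toe_{\ge0}$}\label{sec: cells}

Two totally nonnegative $m\times n$ matrices belong to the same \emph{totally nonnegative cell} if they have the same set of vanishing minors (see \cite{po,gll}). In this section, we determine the intersections of these cells with the space of Toeplitz matrices. For $S\subseteq\{0,\ldots,d\}$, we set
\begin{equation*}
\Toe_S\coloneqq\{a\in\Toe_{\ge0}\mid\supp\Delta(a)=S\}=\sigma(O_S).
\end{equation*}

\subsection{Ranks of solid submatrices}

\begin{lemma}\label{lem: rank}
For $a\in\Toe_S$, we have $\rank A(a)=\max_{i\in S}\ell(i)$. In particular, the rank of a totally nonnegative Toeplitz matrix is the largest size of a nonzero solid minor.
\end{lemma}

\begin{proof}
Let $r=\max_{i\in S}\ell(i)$. The rank is clearly at least $r$. There is nothing more to prove if $r=m$. If $r=0$, then $\Delta(a)=0$, and $a=0$ by Theorem~\ref{thm: homeo}. We suppose that $0<r<m$.

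Let $S'=\{i\mid\ell(i)\le r\}$, which contains $S$. By the continuity of $\sigma$, the set $\Toe_S$ lies in the closure of $\Toe_{S'}$. Since having rank at most $r$ is a closed condition, we may assume that $S=S'$. Each $i\notin S$ then lies between the elements $r-1$ and $d-r+1$ of $S$, at which $\ell$ takes the value $r$. Thus $h_S(i)=\min\{\ell(i),r\}$ for all $i$. By Corollary~\ref{cor: criterion}, all solid minors of size $r$ are positive, and all solid minors of size $r+1$ vanish.

Let $B$ be the submatrix formed by $r+1$ consecutive rows of $A(a)$. Any $r$ consecutive columns of $B$ are independent, and any $r+1$ consecutive columns are dependent. Hence the first $r$ columns span all the others, and $\rank B=r$. The first $r$ rows of $B$ are independent, so they span its last row. It follows by induction that the first $r$ rows of $A(a)$ span all of its rows.
\end{proof}

\begin{corollary}\label{cor: solid rank}
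Let $a\in\Toe_S$. Let $B$ be a solid $\mu\times\nu$ submatrix of $A(a)$ which meets the diagonals occupied by $a_s,a_{s+1},\ldots,a_t$, where $t=s+\mu+\nu-2$. Then
\begin{equation*}
\rank B=\max_{s\le i\le t}\ \min\{h_S(i),\ i-s+1,\ t-i+1,\ \mu,\ \nu\}.
\end{equation*}
\end{corollary}

\begin{proof}
The matrix $B$ is itself a totally nonnegative Toeplitz matrix. Its solid minors are the $T_{k,i}(a)$ with $s\le i\le t$ and $1\le k\le\min\{i-s+1,t-i+1,\mu,\nu\}$. We apply Lemma~\ref{lem: rank} to $B$ or its transpose, and then use Corollary~\ref{cor: criterion} for $a$.
\end{proof}

\subsection{Vanishing of arbitrary minors}
We recall two facts from Postnikov's theory of the totally nonnegative Grassmannian. Let $W$ be the $m\times m$ antidiagonal matrix with $W_{m+1-p,p}=(-1)^{p-1}$. For an $m\times n$ matrix $A$, we consider the $m\times(m+n)$ matrix $\widehat A\coloneqq(I_m\mid WA)$.

\begin{proposition}[{\cite[Sections 3, 16 and 17]{po}}, see also \cite{oh}]\label{prop: Postnikov}
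The following hold.
\begin{enumerate}
\item The maximal minors of $\widehat A$ are the minors of $A$ of all sizes, including the empty minor $1$.
\item Consider real $m\times N$ matrices of rank $m$ whose maximal minors are nonnegative. The set of nonzero maximal minors of such a matrix is determined by the ranks of its sets of cyclically consecutive columns.
\end{enumerate}
\end{proposition}

The second fact is usually stated in terms of the Grassmann necklace. This is the list of the lexicographically first column bases for the $N$ cyclic shifts of the usual order, and it can be read off from these ranks.

\begin{theorem}\label{thm: cells}
Let $a\in\Toe_S$ and $a'\in\Toe_{S'}$. Then $A(a)$ and $A(a')$ lie in the same totally nonnegative cell if and only if $S=S'$.
\end{theorem}

\begin{proof}
The condition is necessary, since the $\Delta_i$ are minors. For the converse, let $A=A(a)$, and let $X$ be a cyclic interval in $\{1,\ldots,m+n\}$. By Proposition~\ref{prop: Postnikov}, it suffices to show that the rank of the columns of $\widehat A$ indexed by $X$ depends only on $S$ and $X$.

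We write $L=\{1,\ldots,m\}$ and $L'=\{m+1,\ldots,m+n\}$. The rank in question equals $|X\cap L|+\rank B$, where $B$ is the submatrix of $A$ with
\begin{equation*}
\text{rows }\{p\mid m+1-p\in L-X\}\quad\text{and}\quad\text{columns }\{q\mid m+q\in X\cap L'\}.
\end{equation*}
If $L-X$ or $X\cap L'$ is empty, then $\rank B=0$. Suppose that both are nonempty. Two cyclic intervals which do not cover the whole cycle intersect in an interval. We apply this to $X$ and $L'$, and also to the complement of $X$ and $L$. It follows that $X\cap L'$ and $L-X$ are intervals, so $B$ is solid. Its rank is then given by Corollary~\ref{cor: solid rank}.
\end{proof}

\section{A solution of the parametrization problem}\label{sec: solution}

In this section, we state the full answer to the problem in the introduction and translate it into the language of binary forms.

\subsection{The orthant and the simplex}
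Let $\mathbb P\Toe_{\ge0}\coloneqq(\Toe_{\ge0}-\{0\})/\R_{>0}$.

\begin{theorem}\label{thm: main}
For all $1\le m\le n$, the following hold.
\begin{enumerate}
\item The corner minors give a homeomorphism $\Delta\colon\Toe_{\ge0}\to\R_{\ge0}^{m+n-1}$. Every solid minor, and in particular every entry, is a nondecreasing function of each corner minor.
\item Exactly $2^{m+n-1}$ totally nonnegative cells contain a Toeplitz matrix. Their intersections with the space of Toeplitz matrices are the sets $\Toe_S$.
\item Each $\Toe_S$ is a real analytic submanifold of $\R^{d+1}$, and $\Delta$ maps it analytically and isomorphically onto $O_S\cong\R_{>0}^{|S|}$. Its closure is $\bigsqcup_{S'\subseteq S}\Toe_{S'}$. The largest piece is $\Toe_{>0}$.
\item There is a homeomorphism from $\mathbb P\Toe_{\ge0}$ onto the simplex of dimension $m+n-2$ which sends $\Toe_S/\R_{>0}$ onto the open face with vertex set $S$, for every $S\ne\emptyset$.
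\end{enumerate}
\end{theorem}

\begin{proof}
Claim (1) follows from Theorem~\ref{thm: homeo}, the equality \eqref{eq: table} and Theorem~\ref{thm: Dirichlet}. Since every $\Toe_S$ is nonempty by (1), claim (2) follows from Theorem~\ref{thm: cells}.

By Proposition~\ref{prop: analytic}, the map $\sigma$ is analytic on $O_S$. It has the polynomial left inverse $\Delta$, so it is an analytic embedding. The closure relations follow from (1), and the last assertion of (3) follows from Lemma~\ref{lem: section}.

For (4), we note that $\Delta_i$ is homogeneous of degree $\ell(i)$. Thus
\begin{equation*}
a\mapsto\big(\Delta_0(a)^{1/\ell(0)},\ldots,\Delta_d(a)^{1/\ell(d)}\big)
\end{equation*}
is a homeomorphism $\Toe_{\ge0}\to\R_{\ge0}^{d+1}$ which commutes with positive scalars and sends $\Toe_S$ onto $O_S$. Passing to the quotients, we obtain the claim.
\end{proof}

\begin{remark}
Let $m=n$. If $S\subseteq\{0,\ldots,n-1\}$, then $h_S(i)=0$ for $i\ge n$. Hence a matrix in $\Toe_{\ge0}$ is lower unitriangular exactly when $\Delta_{n-1}=1$ and $\Delta_n=\cdots=\Delta_d=0$. On this slice, the homeomorphism in Theorem~\ref{thm: main}(1) is that of \cite[Proposition~1.2]{ri03}. For general $m$ and $n$, claim (3) contains the density of $\Toe_{>0}$ in $\Toe_{\ge0}$ proved in \cite{mms,mms26}.
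\end{remark}

\begin{corollary}
The following hold.
\begin{enumerate}
\item For $1\le r<m$, the totally nonnegative $m\times n$ Toeplitz matrices of rank at most $r$ are parametrized by $\R_{\ge0}^{2r}$, through their lower left and upper right minors of sizes $1,\ldots,r$.
\item The symmetric totally nonnegative $n\times n$ Toeplitz matrices are parametrized by $\R_{\ge0}^n$, through their lower left minors of sizes $1,\ldots,n$.
\end{enumerate}
Both parametrizations are homeomorphisms.
\end{corollary}

\begin{proof}
Claim (1) follows from Theorem~\ref{thm: main}(1) and Lemma~\ref{lem: rank}. For $m=n$, transposition preserves $\Toe_{\ge0}$ and exchanges $\Delta_i$ with $\Delta_{d-i}$. Since $\Delta$ is injective on $\Toe_{\ge0}$, a matrix in $\Toe_{\ge0}$ is symmetric exactly when $\Delta_i=\Delta_{d-i}$ for all $i$. This proves (2).
\end{proof}

\subsection{Higher Lorentzian forms}
We write a nonzero binary form of degree $d$ as
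\begin{equation*}
F=\sum_{i=0}^d\binom di a_iX^iY^{d-i}.
\end{equation*}
Let $x=\partial/\partial X$ and $y=\partial/\partial Y$, and let $0\le r\le\lfloor d/2\rfloor$. We take $m=r+1$ and $n=d-r+1$. By \cite[Theorem~2]{mms} and \cite[Theorems~1.1 and~1.2]{mms26}, the following conditions are equivalent:
\begin{itemize}
\item $F$ is $r$-Lorentzian;
\item the algebra $\R[x,y]/\operatorname{Ann}(F)$ satisfies the mixed Hodge--Riemann relations up to degree $r$ on the cone $\R_{>0}\,x+\R_{>0}\,y$;
\item $A(a)$ is totally nonnegative.
\end{itemize}
For ordinary Lorentzian polynomials in any number of variables, Br\"and\'en proved that the projectivized space is a closed ball (\cite{br}), as conjectured in \cite{bh}. In two variables, we obtain the following result for every order $r$.

\begin{corollary}
The space of nonzero $r$-Lorentzian binary forms of degree $d$, modulo positive scalars, is homeomorphic to a $d$-dimensional simplex. The open faces are the loci on which the set of vanishing minors of $A(a)$ is constant, and the vertices are the monomials $X^iY^{d-i}$.
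\end{corollary}

\begin{proof}
This follows from Theorem~\ref{thm: main}(2) and (4). For the vertices, we note that $h_{\{i\}}(j)=0$ for $j\ne i$, so $a_j=0$ on $\Toe_{\{i\}}$.
\end{proof}

When $r=\lfloor d/2\rfloor$, the coordinates have a direct meaning in Hodge theory. For a linear form $z\in\R[x,y]$ and $0\le k\le\lfloor d/2\rfloor$, we consider the bilinear form
\begin{equation*}
(\alpha,\beta)\mapsto\frac1{d!}\,(z^{d-2k}\alpha\beta)F
\end{equation*}
on the forms of degree $k$ in $x$ and $y$. Let $H_k(F,z)$ be its determinant in the monomial basis, multiplied by $(-1)^{k(k+1)/2}$. Up to normalization, this is the $k$-th higher Hessian of $F$ at $z$. It is independent of $z$ when $2k=d$.

\begin{corollary}
A $\lfloor d/2\rfloor$-Lorentzian form $F$ is determined by its higher Hessians $H_k(F,x)$ and $H_k(F,y)$ on the two boundary rays of the cone. These $d+1$ numbers can be prescribed arbitrarily, provided that they are nonnegative and not all zero.
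\end{corollary}

\begin{proof}
We have $(x^iy^{d-i})F=d!\,a_i$. The matrices of the bilinear forms for $z=y$ and $z=x$ are therefore $(a_{s+t})_{0\le s,t\le k}$ and $(a_{d-2k+s+t})_{0\le s,t\le k}$. Reversing the order of the rows, we obtain
\begin{equation*}
H_k(F,y)=T_{k+1,k}(a)=\Delta_k(a),\qquad H_k(F,x)=T_{k+1,d-k}(a)=\Delta_{d-k}(a).
\end{equation*}
For $m=\lfloor d/2\rfloor+1$, these are all the corner minors. The claim now follows from Theorem~\ref{thm: main}(1).
\end{proof}

\end{document}
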